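\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\M}{{\cal M}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\begin{document}

\title{Universality Classes of $SU(1,1)$ Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $SU(1,1)$ random polynomial of degree $N$ whose coefficients are independent and have an arbitrary nondegenerate complex distribution. For Gaussian coefficients, Bleher and Ridzal found the limiting distribution of its zeros at distances of order $N^{-1}$ from the unit circle. We determine exactly when their law persists. It holds almost surely if and only if the coefficients have finite variance. When the variance is infinite, the fraction of zeros in the unit disk almost surely has every point of $[0,1]$ as a limit point. The law holds in probability, or in the mean, if and only if the truncated second moment of the coefficients varies slowly. More generally, the scaled mean distribution of zeros has a limit if and only if the truncated second moment varies regularly, and we compute all the limits. The proofs rest on an almost sure comparison with a sum having independent random phases, which needs no moment, symmetry or smoothness assumption.
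\end{abstract}

\section{Introduction}

The subject of this paper is the distribution of the zeros $z_j$ of the $SU(1,1)$ random polynomial
\begin{equation}\label{psi}
\psi_N(z)=\sum_{m=0}^N b_ma_mz^m,\qquad b_m^2=\frac{\Gamma(m+L)}{\Gamma(L)\,m!}.
\end{equation}
Here $L>0$ is a real parameter, and $a_0,a_1,\dots$ are independent copies of a complex random variable $a$ which is not almost surely constant. The same sequence is used for all degrees. The value $L=1$ gives the Kac polynomial. To look at the zeros at distances of order $N^{-1}$ from the unit circle, put
\begin{equation}\label{ZN}
Z_N(s)=\frac1N\,\#\{j:\ |z_j|^2\le e^{s/N}\},\qquad s\in\R .
\end{equation}
For integer $L$ and standard complex Gaussian $a$, the main theorem of Bleher and Ridzal \cite[Theorem 2.1]{BR} gives the scaled density of zeros. In integrated form it says that $EZ_N(s)\to P_L(s)$, where
\begin{equation}\label{PL}
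P_L(s)=\frac{g_L'(s)}{g_L(s)},\qquad g_L(s)=\int_0^1t^{L-1}e^{st}\,dt .
\end{equation}
In particular, the mean fraction of zeros in the unit disk tends to $L/(L+1)$.

Most of the work on other coefficients concerns $L=1$. Shepp and Vanderbei \cite{SV} treated real Gaussian coefficients. Ibragimov and Zeitouni \cite{IZ} found the limit of $EZ_N(s)$ in the domain of attraction of a stable law. For random signs, Yakir \cite{Y} proved that $Z_N(0)\to1/2$ in probability. Whether this holds almost surely was a question of Erd\H os. Kawada \cite{Ka} recently proved that $Z_N(s)\to P_1(s)$ almost surely when $a$ is bounded and symmetric, or Gaussian; he also obtains rates and fluctuation results, and records earlier arguments for random signs posted by Chojecki and by Kwon and Zou. For general $L$, local universality of the zeros was proved by Do, Nguyen, and Vu \cite{DNV} under a moment condition of order $2+\ep$, and, near fixed points of the circle, by Kabluchko, Khoruzhenko, and Marynych \cite{KKM} for centered $a$ of finite variance. The latter authors point out that their result suggests the global profile, which they confirm for isotropic Gaussian coefficients. Very heavy tails, for which a few coefficients dominate, were studied in \cite{GZ} and \cite{KZ}.

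At the scale $N^{-1}$ these works give sufficient conditions. We give necessary and sufficient conditions, for every $L>0$, in terms of
\begin{equation}\label{U}
U(x)=E\min(|a|^2,x^2).
\end{equation}
\begin{enumerate}
\item $Z_N\to P_L$ almost surely if and only if $U$ is bounded, that is, $E|a|^2<\infty$. Otherwise the limit points of $Z_N(s)$ almost surely fill $[0,1]$ (Theorem \ref{strong}).
\item $Z_N\to P_L$ in probability if and only if $U$ varies slowly. Otherwise $Z_N(s)$ has no constant limit in probability, for any $s$ (Theorem \ref{weak}).
\item $EZ_N$ converges if and only if $U$ varies regularly. If the index is $2-\alpha$, the limit is $P_{1+\alpha(L-1)/2}(\alpha s/2)$ (Theorem \ref{mean}).
\end{enumerate}
For $L=1$, the first statement extends the almost sure convergence in \cite{Ka} to the largest possible class, and the third contains the formula of \cite{IZ} and supplies its converse. Our statements concern distribution functions, because for general $a$ the zeros have no density.

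We follow \cite{Y} and \cite{Ka} in reducing the count of zeros, by Jensen's formula, to the concentration of a logarithmic integral, and we follow \cite{Ka} in passing from sparse degrees to all degrees. Inequalities of Tur\'an type were used to control the logarithm in \cite{NNS} and \cite{Y}. The first two statements parallel O'Brien's criteria \cite{OB} for the largest term of a positive sum to be negligible. What frees us from assumptions on $a$ is the use of exchangeability in place of the central limit theorem.

The paper is arranged as follows. In Section \ref{S:comp} we compare $\psi_N$ with a sum having random phases. In Section \ref{S:lln} we derive the strong and the weak law for the zeros. In Section \ref{S:mean} we classify the limits of the mean distribution. The appendix contains an estimate for small values of $\psi_N$.

\section{Comparison with Random Phases}\label{S:comp}

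\subsection{The Comparison Theorem}

Zeros are counted with multiplicity, and $Z_N=0$ if $\psi_N\equiv0$. Unless we say otherwise, positive constants $C,c$ may depend on $L$, $s$ and the law of $a$. Let $\mu$ be the uniform probability measure on the circle $\T$. Define
\[
w_m=w_m(s)=\frac{b_m}{b_N}\,e^{sm/2N}\quad(0\le m\le N),\qquad W_s(t)=t^{(L-1)/2}e^{st/2}.
\]
Since $b_{m+1}^2/b_m^2=(m+L)/(m+1)$, the sequence $b_m$ is monotone, and
\begin{equation}\label{w}
w_m\asymp\Big(\frac{m+1}N\Big)^{\frac{L-1}2},\qquad
\Big|\frac{w_{m+1}}{w_m}-1\Big|\le\frac C{m+1},\qquad
\sum_{m\le\ep N}w_m^2\le C\ep^LN
\end{equation}
for $N^{-1}\le\ep\le1$. Also, $w_m-W_s(m/N)\to0$ uniformly in $m\ge\ep N$. Put
\[
f_N(s,\theta)=\frac{\psi_N(e^{s/2N+i\theta})}{b_N}=\sum_{m=0}^Nw_ma_me^{im\theta},\qquad
J_N(s)=\int\log|f_N(s,\theta)|^2\,d\mu(\theta).
\]
By Jensen's formula, $J_N(s)={\rm const}+\sum_j\max(s/N,\log|z_j|^2)$. Hence $J_N$ is convex, and its right derivative is $Z_N$.

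We write
\[
R_N^2=\sum_{m=0}^N|a_m|^2,\qquad \hat a_N=\frac1{N+1}\sum_{m=0}^Na_m ,
\]
so that $|\hat a_N|\le R_N/\sqrt{N+1}$. Almost surely $R_N>0$ for large $N$, and we read $0/0$ as $0$. By exchangeability,
\begin{equation}\label{exch}
E\,\frac{|a_m|^2}{R_N^2}\le\frac1{N+1}.
\end{equation}
Let $\omega_0,\omega_1,\dots$ be independent and uniform on $\T$, and independent of the $a_m$. For a nonzero vector $v=(v_0,\dots,v_N)$ with Euclidean norm $\|v\|$, define
\[
\M(v)=E_\omega\log\Big|\sum_mv_m\omega_m\Big|^2,
\qquad\text{and put}\qquad
J_N^*(s)=\M\big((w_m(a_m-\hat a_N))_m\big).
\]

\begin{theo}\label{comp}
There is $c=c(L)>0$ such that, for every nondegenerate law of $a$, every $s\in\R$ and every bounded measurable real function $\chi$ on $\T$, almost surely
\begin{equation}\label{compeq}
\int\chi(\theta)\Big(\log|f_N(s,\theta)|^2-J_N^*(s)\Big)\,d\mu(\theta)=O(N^{-c}).
\end{equation}
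In particular, $J_N(s)-J_N^*(s)\to0$ almost surely.
\end{theo}

{\it Remark.} The function $J_N^*$ depends only on the moduli of the centered coefficients. It remains random in the limit when the tails are heavy.

The proof occupies the rest of this section.

\subsection{Preliminaries}

\begin{prop}\label{phase}
Let $v\ne0$ and $S=\sum v_m\omega_m/\|v\|$.

{\rm(i)} $\Prob(|S|\le\eta)\le C\sqrt\eta$ with an absolute constant $C$. Hence $E\log^2|S|$ and $|\M(v)-\log\|v\|^2|$ are bounded by absolute constants.

{\rm(ii)} $\log\max_m|v_m|^2\le\M(v)\le\log\|v\|^2$.

{\rm(iii)} If $\|v'-v\|/\|v\|\to0$, then $\M(v')-\M(v)\to0$. If $\max_m|v_m|/\|v\|\to0$, then $\M(v)-\log\|v\|^2\to-\gamma$, where $\gamma$ is Euler's constant.
\end{prop}

{\it Proof.} Let $\|v\|=1$. If some $|v_m|\ge\sqrt\eta$, then, given the other phases, the condition $|S|\le\eta$ confines $\omega_m$ to an arc of length at most $C\sqrt\eta$. Otherwise apply the Berry--Esseen inequality to ${\rm Re}\,S$, which has variance $1/2$ and summands bounded by $\sqrt\eta$. Together with $E|S|^2=1$ this gives (i). Part (ii) follows from $E\log|v_m\omega_m+z|=\log\max(|v_m|,|z|)$ and the concavity of the logarithm. By (i), $\log|S|$ is uniformly integrable. In the first case of (iii) the difference of the two logarithms tends to $0$ in probability. In the second, $S$ converges in law to a standard complex Gaussian variable. Proposition \ref{phase} is proved.

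\medskip
Nondegeneracy will be used in the following form. Take disjoint closed disks centered at two points of the support of $a$. Then there is $p>0$ such that
\begin{equation}\label{disks}
\begin{array}{l}
\text{each disk has probability at least $p$, and for every $x\in\C$}\\
\text{one of them lies at distance at least $p(1+|x|)$ from $x$.}
\end{array}
\end{equation}
Fix $s$ and introduce the normalized sums
\[
F_N(\theta)=\frac{f_N(s,\theta)}{R_N},\qquad
F_N^*(\omega)=\sum_{m=0}^Nw_m\xi_m\omega_m,\qquad
\xi_m=\frac{a_m-\hat a_N}{R_N}.
\]
Their $L^2$ norms are taken in $\theta$ and in $\omega$, respectively.

\begin{prop}\label{norm}
Almost surely, $\|F_N^*\|_2=N^{o(1)}$ and $\|F_N\|_2\le N^{o(1)}$.
\end{prop}

{\it Proof.} Fix $0<\kappa<1$. Let $n$ run over the powers of $2$, and let $n\le N<2n$. By (\ref{w}), $\|F_N\|_2^2\le C+C\|F_n\|_2^2$ and $\|F_N^*\|_2\le\|F_N\|_2+C$. By (\ref{exch}), $E\|F_n\|_2^2\le C$. The Borel--Cantelli lemma gives $\|F_n\|_2^2\le n^\kappa$ for large $n$, and the upper bounds follow.

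In the same way, $\sum_{m\le n^{1-\kappa}}|a_m|^2\le R_n^2/2$ for large $n$. Let $\sum'$ be the sum over $n^{1-\kappa}<m\le N$. By the law of large numbers, each disk in (\ref{disks}) eventually contains at least $pn/2$ of the corresponding $a_m$. Hence $\sum'|a_m-\hat a_N|^2\ge cN|\hat a_N|^2$, and therefore
\[
\tfrac12R_N^2\le{\sum}'|a_m|^2\le C{\sum}'|a_m-\hat a_N|^2 .
\]
For these $m$ we have $w_m^2\ge cn^{-\kappa L}$, so $\|F_N^*\|_2^2\ge cn^{-\kappa L}$. Proposition \ref{norm} is proved.

\subsection{Distribution of Values}

\begin{prop}\label{values}
There is $c_0=c_0(L)>0$ such that, if $\Phi:\C\to[-1,1]$ is $1$-Lipschitz and $\chi:\T\to[-1,1]$ is measurable, then
\[
E\left|\int\chi(\theta)\Big(\Phi(F_N(\theta))-E_\omega\Phi(F_N^*)\Big)\,d\mu(\theta)\right|^2\le CN^{-c_0}.
\]
\end{prop}

{\it Proof.} In this proof the exponents $c$ depend only on $L$.

{\it Reduction.} The sequence $w_m$ is a product of two monotone sequences. Summation by parts gives, for $|\theta|\le\pi$,
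\[
\frac{|\hat a_N|}{R_N}\Big|\sum_mw_me^{im\theta}\Big|\le\frac{C\max_mw_m}{\sqrt N\,|\theta|}\le\frac{CN^{-\min(1,L)/2}}{|\theta|}.
\]
So we may replace $F_N$ by $\sum w_m\xi_me^{im\theta}$, at the cost of $CN^{-c}$ in the integral. For a sequence $\zeta_m=(\zeta_m^{(1)},\zeta_m^{(2)})$ in $\T^2$, define
\[
G(\zeta)=E_a\Big[\Phi\Big(\sum_mw_m\xi_m\zeta_m^{(1)}\Big)\,\Phi\Big(\sum_mw_m\xi_m\zeta_m^{(2)}\Big)\Big].
\]
Let $\theta,\theta'$ be uniform and let $\omega'$ be a copy of $\omega$, all independent. Consider the four random sequences
\[
(e^{im\theta},e^{im\theta'}),\qquad(e^{im\theta},\omega_m'),\qquad(\omega_m,e^{im\theta'}),\qquad(\omega_m,\omega_m').
\]
The mean square to be estimated is the expectation of $\chi(\theta)\chi(\theta')$ times the sum of the four values of $G$, with signs $+,-,-,+$. It therefore suffices to prove that
\begin{equation}\label{GG}
E|G(\zeta)-G(\zeta')|\le CN^{-c}
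\end{equation}
for any two sequences $\zeta,\zeta'$ among the four.

{\it Matching.} Split $\{0,\dots,N\}$ into intervals $B$ with $|B|\asymp\sqrt N$. For each of the four sequences and each $h\in\Z^2\setminus\{0\}$, the variables $(\zeta_m^{(1)})^{h_1}(\zeta_m^{(2)})^{h_2}$ are orthonormal. Hence the empirical measure $\rho_B$ of $(\zeta_m)_{m\in B}$ satisfies $E|\hat\rho_B(h)|\le CN^{-1/4}$. A $1$-Lipschitz function on $\T^2$ is within $CH^{-1/2}$ of its Fej\'er mean of order $H$. So the Kantorovich distance from $\rho_B$ to the uniform measure is at most
\[
CH^{-1/2}+C\sum_{0<|h|_\infty\le H}|\hat\rho_B(h)| .
\]
For $H=\lceil N^{1/10}\rceil$ the expectation of this bound is at most $CN^{-1/20}$. An optimal coupling of two empirical measures with equally many points can be realized by a permutation. Thus there is a permutation $\pi$, depending only on $\zeta,\zeta'$ and preserving each $B$, such that
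\[
E\sum_{m\in B}|\zeta_m-\zeta'_{\pi(m)}|\le CN^{-1/20}|B| .
\]
Put $d_m=w_m\zeta_m-w_{\pi(m)}\zeta'_{\pi(m)}\in\C^2$. By (\ref{w}), the intervals meeting $[0,N^{3/4}]$ contribute at most $CN^{1-L/4}$ to $\sum|d_m|^2$. On each of the other intervals, $w_m$ varies by a factor $1+O(N^{-1/4})$. Hence
\begin{equation}\label{dm}
E\sum_m|d_m|^2\le C\big(N^{1-L/4}+N^{19/20}\big).
\end{equation}

{\it Exchangeability.} The $\xi_m$ are exchangeable, $\sum\xi_m=0$, and $\sum|\xi_m|^2\le1$. Therefore $E|\xi_0|^2\le1/(N+1)$ and $E\xi_0\overline{\xi_1}=-E|\xi_0|^2/N$, which gives
\[
E_a\Big|\sum_m\xi_md_m\Big|^2\le\frac1N\sum_m|d_m|^2 .
\]
Given $\zeta$ and $\zeta'$, the sum $\sum\xi_mw_{\pi(m)}\zeta'_{\pi(m)}$ has the same law as $\sum\xi_mw_m\zeta'_m$. So $|G(\zeta)-G(\zeta')|\le C(N^{-1}\sum|d_m|^2)^{1/2}$, and (\ref{dm}) gives (\ref{GG}). Proposition \ref{values} is proved.

\subsection{Passage to All Degrees}

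Fix an integer $q>4/c_0$, $q\ge2$, and put $N_j=j^q$. A single new coefficient may change the polynomial completely. We show that, between consecutive degrees $N_j$, this happens at most once.

\begin{prop}\label{gaps}
Almost surely, for all large $j$ and all $N\in[N_j,N_{j+1}]$, there is $N'\in\{N_j,N_{j+1}\}$ such that
\[
\|F_N-F_{N'}\|_2+\|F_N^*-F_{N'}^*\|_2\le N^{-1/(9q)}.
\]
\end{prop}

{\it Proof.} Let $\ell=N_{j+1}-N_j\le CN_j/j$, and let $X(n,n']$ be the sum of $|a_m|^2$ over $n<m\le n'$. Write $R_{N_j}^2=X'+X''$, where $X'$ is the sum over $m\le N_j/2$. Let $T$ be the first $n>N_j$ with $X(N_j,n]>j^{-1/4}X'$. Suppose that, for some $N\in[N_j,N_{j+1}]$, both $X(N_j,N]$ and $X(N,N_{j+1}]$ exceed $j^{-1/4}R_{N_j}^2$. Then
\[
T\le N_{j+1}\qquad\text{and}\qquad X(T,T+\ell]>j^{-1/4}X''.
\]
If $Y$ is a sum of $\ell$ copies of $|a|^2$ independent of $X'$, then $E[Y/(Y+X')]\le C/j$ by exchangeability. So $\Prob(Y>j^{-1/4}X')\le Cj^{-3/4}$, and the same holds for $X''$. The event $\{T=n\}$ is independent of $X''$ and $X(n,n+\ell]$. The displayed event therefore has probability at most $Cj^{-3/2}$, which is summable.

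Thus, with $\rho=j^{-1/8}$, we can eventually choose $N'$ so that the coefficients with indices between $N$ and $N'$ have norm at most $\rho R_{N_j}$. Then
\[
R_N/R_{N'}=1+O(\rho),\qquad|\hat a_N-\hat a_{N'}|\le C\rho R_N/\sqrt N .
\]
The weights of the common indices change by a factor $1+O(1/j)$, and the weights of the remaining $\ell$ or fewer indices are bounded. Hence both norms are at most $C\rho(1+\|F_N\|_2)$. Since $\rho\asymp N^{-1/(8q)}$, Proposition \ref{norm} finishes the proof.

\medskip
{\it Proof of Theorem \ref{comp}.} We may assume that $|\chi|\le1$. For $N_j\le N<N_{j+1}$ put $\ep=N_j^{-1/(18q)}$. Let $\Phi_1(z)$ be $\log|z|$ truncated at the levels $\pm\log\ep$. Let $0\le\Phi_2\le1$ be equal to $1$ outside $\{\ep<|z|<1/\ep\}$ and to $0$ on $\{2\ep\le|z|\le1/(2\ep)\}$. Both functions can be taken bounded by $C/\ep$ and $C/\ep$-Lipschitz.

Apply Proposition \ref{values} and Chebyshev's inequality at the degrees $N_j$ and $N_{j+1}$. The errors exceed $\ep^{-1}N_j^{-c_0/4}$ with probability at most $CN_j^{-c_0/2}$, which is summable in $j$. Together with Proposition \ref{gaps}, this shows that almost surely, for all large $N$,
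\begin{equation}\label{two}
\Big|\int\chi\,\big(\Phi_1(F_N)-E_\omega\Phi_1(F_N^*)\big)\,d\mu\Big|
+\Big|\int\Phi_2(F_N)\,d\mu-E_\omega\Phi_2(F_N^*)\Big|\le C\ep .
\end{equation}
By Propositions \ref{phase}(i) and \ref{norm}, eventually $E_\omega\Phi_2(F_N^*)\le\ep^{1/3}$ and $\|\log|F_N^*|\|_2\le\log N$. Then (\ref{two}) gives $\int\Phi_2(F_N)\,d\mu\le C\ep^{1/3}$. Proposition \ref{small} in the appendix gives $\|\log|F_N|\|_2\le C\log^3N$. Now
\[
\big|\log|z|-\Phi_1(z)\big|\le\big|\log|z|\big|\,\Phi_2(z).
\]
By the Cauchy--Schwarz inequality, replacing $\Phi_1$ by $\log|z|$ in (\ref{two}) costs at most $C\ep^{1/6}\log^3N$. The normalization $R_N$ cancels, and we obtain (\ref{compeq}). Theorem \ref{comp} is proved.

\medskip
When the variance is infinite, the centering can be dropped. Put
\[
I_N(s)=\M\big((w_ma_m)_m\big).
\]
We claim that
\begin{equation}\label{IN}
J_N^*(s)-I_N(s)\to0\quad\text{in probability, if }E|a|^2=\infty .
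\end{equation}
Indeed, for every $K$ we have $|\hat a_N|\le K+N^{-1}R_N\,\#\{m\le N:|a_m|>K\}^{1/2}$, and $R_N^2/N\to\infty$. Hence $\sqrt N|\hat a_N|/R_N\to0$ almost surely. By (\ref{exch}), with probability $1-O(\ep)$ the indices $m>\ep N$ carry half of $R_N^2$, so $R_N/\|(w_ma_m)_m\|$ is bounded in probability. Now (\ref{IN}) follows from Proposition \ref{phase}(iii).

\section{Laws of Large Numbers for Zeros}\label{S:lln}

\subsection{Almost Sure Convergence}

We keep track of the arguments of the zeros as well. On $\R\times\T$ define
\[
\nu_N=\frac1N\sum_{z_j\ne0}\delta_{(N\log|z_j|^2,\ \arg z_j)},\qquad d\nu=P_L'(s)\,ds\,d\mu(\theta).
\]
Note that $\nu$ is a probability measure.

\begin{theo}\label{strong}
{\rm(i)} If $E|a|^2<\infty$, then almost surely $\nu_N\to\nu$ weakly and $\sup_s|Z_N(s)-P_L(s)|\to0$.

{\rm(ii)} If $E|a|^2=\infty$, then for every $s$ the set of limit points of the sequence $Z_N(s)$ is almost surely $[0,1]$.
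\end{theo}

{\it Remark.} In (i) the mean of $a$ is arbitrary. Taking $s=0$, we see that the fraction of zeros in the unit disk converges almost surely if and only if the variance is finite, and that the limit is then $L/(L+1)$.

\medskip
{\it Proof of (i).} Let $Y_m=|a_m-Ea|^2$ and $\sigma^2=EY_0>0$. By the strong law of large numbers, almost surely
\begin{equation}\label{meas}
\frac1N\sum_{m=0}^Nw_m^2Y_m\,\delta_{m/N}\to\sigma^2W_s(t)^2\,dt\quad\text{weakly on }[0,1].
\end{equation}
When $L<1$ the weights are unbounded near $t=0$. In that case $b_m$ decreases, and summation by parts with $\sum_{m\le k}Y_m=O(k+1)$ bounds the mass of $[0,\ep]$ by $O(\ep^L)$. The limit in (\ref{meas}) has no atoms, so $\max_mw_m^2Y_m=o(N)$. Replacing $Ea$ by $\hat a_N$ changes the vector $(w_m(a_m-Ea))_m$ by $o(\sqrt N)$. Proposition \ref{phase}(iii) now gives $J_N^*(s)=\log(N\sigma^2g_L(s))-\gamma+o(1)$. Hence
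\begin{equation}\label{crit}
J_N^*(s)-J_N^*(0)\to\log\frac{g_L(s)}{g_L(0)} .
\end{equation}

Let $\chi\ge0$ be a trigonometric polynomial, and put
\[
J_N^\chi(s)=\int\chi\,\big(\log|f_N(s,\theta)|^2-J_N^*(0)\big)\,d\mu .
\]
For $h\in C_0^\infty(\R)$ the Poincar\'e--Lelong formula reads
\[
\int h\chi\,d\nu_N=\int h''J_N^\chi\,ds+\frac1{4N^2}\iint h\chi''\,\big(\log|f_N|^2-J_N(s)\big)\,d\mu\,ds ,
\]
where we used $\int h''ds=\int\chi''d\mu=0$. Factoring $\psi_N$ shows that $\|\log|f_N(s,\cdot)|^2-J_N(s)\|_1\le CN$ with an absolute constant. So the last term is at most $CN^{-1}\int|h|\,ds$, and $J_N^\chi(s)+Cs^2/N$ is convex.

By Theorem \ref{comp} and (\ref{crit}), almost surely $J_N^\chi(s)\to\log(g_L(s)/g_L(0))\int\chi\,d\mu$ for all rational $s$. By convexity the convergence is locally uniform. Hence $\int h\chi\,d\nu_N\to\int h\chi\,d\nu$. Using countably many $\chi$, we get vague convergence of $\nu_N$ to $\nu$. Since $\nu_N$ has mass at most $1$, the convergence is weak, and the zeros at the origin are negligible. Since $P_L$ is continuous, $Z_N\to P_L$ uniformly. Part (i) is proved.

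\medskip
For part (ii) we need events on which one coefficient dominates. Put
\[
V(x)=U(x)/x^2=E\min(|a|^2/x^2,1).
\]
This function is continuous and nonincreasing, it tends to $0$, and $V(\ep x)\le\ep^{-2}V(x)$ for $\ep\le1$. For large $n$, let $x_n$ be the largest solution of $nV(x_n)=1$.

\begin{prop}\label{dom}
Fix $s\in\R$ and $0<t\le1$. There is $C_1$ such that for every small $\ep>0$ there is an integer $K$ with the following property. For large $N$ and $tN/2\le k\le N$, let
\[
A_{k,N}=\{|a_k|>x_{KN}/\ep\},\qquad
B_{k,N}=\Big\{\sum_{m\le N,\ m\ne k}(1+w_m^2)|a_m|^2\le x_{KN}^2\Big\}.
\]
These two events are independent, and $\Prob(B_{k,N})\ge1-\ep$. Almost surely, for all large $N$ and all such $k$, the event $A_{k,N}\cap B_{k,N}$ implies that $|Z_N(s)-k/N|\le C_1\ep$.
\end{prop}

{\it Proof.} Independence is clear. Markov's inequality for the truncated sum gives
\[
1-\Prob(B_{k,N})\le\sum_m(1+w_m^2)V(x_{KN})\le C/K,
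\]
and we choose $K$ accordingly. On $A_{k,N}\cap B_{k,N}$ we have $|\hat a_N|\le(1+\ep\sqrt N)|a_k|/N$. So for $|s'-s|\le1$ the vector $(w_m(s')(a_m-\hat a_N))_m$ is within $C(\ep+N^{-1/2})|a_k|$ of the vector whose only nonzero entry is $w_k(s')a_k$. Also $w_k(s')\ge c$. By Proposition \ref{phase}(ii), for large $N$,
\[
J_N^*(s')=\log|w_k(s')a_k|^2+O(\ep),\qquad J_N^*(s\pm1)-J_N^*(s)=\pm k/N+O(\ep).
\]
It remains to apply Theorem \ref{comp} and the inequalities $J_N(s)-J_N(s-1)\le Z_N(s)\le J_N(s+1)-J_N(s)$. Proposition \ref{dom} is proved.

\medskip
{\it Proof of (ii).} We first check that $E[1/V(|a|);\,|a|>1]=\infty$ (cf.\ \cite{Er}). Since $U$ and $1/V$ are nondecreasing, for $z>y$ we have
\[
E\Big[\frac1{V(|a|)};\,|a|>y\Big]\ge\frac{E[\min(|a|^2,z^2);\,|a|>y]}{U(z)}\ge1-\frac{y^2}{U(z)} .
\]
As $U(z)\to\infty$, the left side is at least $1$ for every $y$, and the claim follows.

Fix $t\in(0,1]$. In Proposition \ref{dom} take $N=\lceil k/t\rceil$, and write $A_k,B_k$ for the two events. Let $K'=K\lceil1/t\rceil$. If $K'kV(\ep|a_k|)<1$, then $A_k$ occurs. Summing over large $k$, we get
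\[
\sum_k\Prob(A_k)\ge\frac{\ep^2}{K'}\,E\Big[\frac1{V(|a|)};\,|a|>1\Big]-C=\infty .
\]
The events $A_k$ are independent, and $\Prob(A_k\cap B_k)\ge(1-\ep)\Prob(A_k)$. The Kochen--Stone inequality \cite{KS} says that, if $\sum\Prob(E_k)=\infty$, then
\[
\Prob(E_k\text{ infinitely often})\ge\limsup_{n\to\infty}\frac{\big(\sum_{k\le n}\Prob(E_k)\big)^2}{\sum_{k,l\le n}\Prob(E_k\cap E_l)} .
\]
For $E_k=A_k\cap B_k$ the right side is at least $(1-\ep)^2$. With at least this probability, $Z_N(s)$ has a limit point within $C_1\ep$ of $t$. Letting $\ep\to0$, we find that $t$ is almost surely a limit point. The set of limit points is closed, so it suffices to take all rational $t$. Theorem \ref{strong} is proved.

\subsection{Convergence in Probability}

\begin{theo}\label{weak}
The following are equivalent:

{\rm(i)} $U$ varies slowly at infinity;

{\rm(ii)} $\nu_N\to\nu$ weakly in probability;

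{\rm(iii)} for some $s$, the sequence $Z_N(s)$ converges in probability to a constant.
\end{theo}

{\it Remark.} For real $a$, condition (i) describes the domain of attraction of the normal law. If $\Prob(|a|>x)=x^{-2}$ for $x\ge1$, then $Z_N(0)\to L/(L+1)$ in probability, while almost surely its limit points fill $[0,1]$.

\medskip
{\it Proof.} Assume (i). By Theorem \ref{strong} we may suppose that $E|a|^2=\infty$. Since $U(y)-U(y/2)\ge\frac34y^2\,\Prob(|a|>y)$, we have $N\,\Prob(|a|>\ep x_N)\to0$ for each $\ep>0$. After truncation of $|a_m|$ at $\ep x_N$, the sum $x_N^{-2}\sum_{m\le tN}|a_m|^2$ has mean $t+o(1)$ and variance at most $\ep^2+o(1)$. So the original sum tends to $t$ in probability. It follows that
\[
x_N^{-2}\sum_{m=0}^Nw_m^2|a_m|^2\,\delta_{m/N}\to W_s(t)^2\,dt\quad\text{weakly in probability},
\]
the mass near $t=0$ being controlled by (\ref{w}) and (\ref{exch}). By Proposition \ref{phase}(iii) and (\ref{IN}), relation (\ref{crit}) holds in probability. Every subsequence has a further subsequence along which (\ref{crit}) holds almost surely for all rational $s$. The proof of Theorem \ref{strong}(i) then gives (ii). Clearly (ii) implies (iii).

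Suppose that (i) fails. Since $xU'(x)/U(x)=2\,\Prob(|a|>x)/V(x)$ almost everywhere, there are arbitrarily large $x$ with $\Prob(|a|>x)\ge cV(x)$. Apply Proposition \ref{dom} with $t=1/2$ and $C_1\ep<1/15$. For such $x$, let $N$ be the largest integer with $KNV(\ep x)<1$. Then $x_{KN}<\ep x$, and
\[
\Prob(A_{k,N})\ge cV(x)\ge c\ep^2V(\ep x)\ge c'/N .
\]
For fixed $N$ the events $A_{k,N}\cap B_{k,N}$ are disjoint. Summing over $N/4\le k\le N/3$, and separately over $2N/3\le k\le N$, we see that along these $N$ both $\Prob(Z_N(s)\le2/5)$ and $\Prob(Z_N(s)\ge3/5)$ stay bounded away from $0$. So (iii) fails. Theorem \ref{weak} is proved.

\section{Scaled Mean Distribution Function}\label{S:mean}

\subsection{Classification of the Limits}

As $U$ is nondecreasing and $U(x)/x^2$ is nonincreasing, the index of regular variation of $U$, if there is one, has the form $2-\alpha$ with $0\le\alpha\le2$. For $\alpha<2$ this is the same as regular variation of $\Prob(|a|>x)$ with index $-\alpha$, by Karamata's theorem and the monotone density theorem \cite[Chapter 1]{BGT}.

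\begin{theo}\label{mean}
The sequence $EZ_N(s)$ converges for a dense set of $s$ if and only if $U$ varies regularly at infinity. If the index of $U$ is $2-\alpha$, then for every $s$,
\begin{equation}\label{lim}
\lim_{N\to\infty}EZ_N(s)=P_{L_\alpha}\Big(\frac{\alpha s}2\Big),\qquad L_\alpha=1+\frac{\alpha(L-1)}2 .
\end{equation}
\end{theo}

{\it Remark.} For $\alpha=0$ the limit is identically $1/2$. For $\alpha>0$,
\begin{equation}\label{ident}
1-P_{L_\alpha}(\alpha s/2)\sim\frac2{\alpha s},\qquad s\to+\infty .
\end{equation}
So the limit determines $\alpha$, and $EZ_N\to P_L$ if and only if $U$ varies slowly. The mean fraction of zeros in the unit disk tends to $L_\alpha/(L_\alpha+1)$. If $\Prob(|a|=2^j)=2^{-j}$ for $j\ge1$, then the function $EZ_N$ has no limit.

\medskip
Theorem \ref{strong} settles the case of finite variance, so from now on $E|a|^2=\infty$. Define
\[
D_N(s)=E\big[I_N(s)-I_N(0);\ R_N>0\big].
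\]
By Proposition \ref{phase}(i), $|I_N(s)-I_N(0)|\le|s|+C$. Hence Theorem \ref{comp}, (\ref{IN}) and bounded convergence give
\begin{equation}\label{DN}
\int_0^sEZ_N(s')\,ds'-D_N(s)\to0 .
\end{equation}
The functions $EZ_N$ are monotone. If they converge on a dense set, then $D_N$ converges to a convex function with slopes in $[0,1]$. Conversely, if $D_N$ converges to a differentiable function $D$, then $EZ_N\to D'$.

\subsection{Characteristic Functions}

Define
\[
\Lambda(u)=1-Ee^{-u|a|^2},\qquad\Psi(u)=1-E\cos\big(u\,{\rm Re}(a\omega_0)\big).
\]
The function $\Lambda$ is concave and strictly increasing, and $\Lambda(u)/u$ is the Laplace--Stieltjes transform of $U(\sqrt y)$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, $U$ varies regularly with index $2-\alpha$ if and only if $\Lambda$ varies regularly at $0$ with index $\alpha/2$. Further,
\begin{equation}\label{LP}
\Psi(u)\asymp\Lambda(u^2),\qquad\Lambda(u^2)=E\,\Psi(u|\zeta|),
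\end{equation}
where $\zeta$ is a circular complex Gaussian variable with $E|\zeta|^2=4$. The first relation holds because both sides are comparable to $E\min(u^2|a|^2,1)$. The second follows from $E\exp(i\,{\rm Re}\,z\zeta)=e^{-|z|^2}$.

In this subsection we assume that, for some $K>1$,
\begin{equation}\label{F}
\Lambda(Ku)\ge\tfrac32\Lambda(u)\quad\text{for all small }u .
\end{equation}
Define $u_N$ by $N\Lambda(u_N^2)=1$, and put $\Psi_N(u)=N\Psi(uu_N)$. By (\ref{LP}), (\ref{F}) and concavity, $\Psi_N(u)\le C(u^\delta+u^2)$ for some $\delta\in(0,2]$. Minkowski's inequality gives $|\sqrt{\Psi(u)}-\sqrt{\Psi(u')}|\le\sqrt{\Psi(u-u')}$, so the $\Psi_N$ are locally equicontinuous. Every subsequence therefore has a further subsequence converging locally uniformly to a function $\Theta$. By (\ref{F}) and concavity again,
\begin{equation}\label{adm}
c\min(u^\delta,u^2)\le\Theta(u)\le C(u^\delta+u^2).
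\end{equation}
Along the same subsequence, by (\ref{LP}),
\begin{equation}\label{Lap}
N\Lambda(vu_N^2)\to E\,\Theta(\sqrt v\,|\zeta|)=\frac1{4v}\int_0^\infty\Theta(\sqrt y)\,e^{-y/4v}\,dy .
\end{equation}
Put $\Theta_s(u)=\int_0^1\Theta(uW_s(t))\,dt$. This function also satisfies (\ref{adm}), with constants depending on $s$. For any $\phi$ satisfying (\ref{adm}), define
\[
H_\phi(\lambda)=\int_0^\infty\big(1_{u<1}-e^{-\lambda\phi(u)}\big)\frac{du}u,\qquad\lambda>0 .
\]
Replacing $\phi(u)$ by $\phi(ru)$ adds $\log r$ to $H_\phi$.

\begin{prop}\label{sub}
Assume {\rm(\ref{F})}, and let $\Psi_N\to\Theta$ along a subsequence. Then, along it, for all $\lambda>0$ and $s\in\R$,
\[
D_{\lfloor\lambda N\rfloor}(s)\to2H_{\Theta_s}(\lambda)-2H_{\Theta_0}(\lambda).
\]
If $\Theta(u)=Cu^\alpha$, the limit equals
\begin{equation}\label{power}
\frac2\alpha\log\frac{g_{L_\alpha}(\alpha s/2)}{g_{L_\alpha}(0)} .
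\end{equation}
\end{prop}

{\it Proof.} Let $n=\lfloor\lambda N\rfloor$ and $S(s)=u_N\sum_{m\le n}w_m(s)a_m\omega_m$, with the weights of degree $n$. The law of $S(s)$ is rotation invariant. At a frequency of modulus $u$, its characteristic function is $\prod_m(1-\Psi_N(uw_m)/N)$. We have $\Psi_N(uw_m)\le C(u)(1+w_m^2)$ and $\max w_m^2=o(N)$. By (\ref{w}), the indices $m\le\ep n$ contribute $O(\ep+\ep^L)$ to the logarithm of the product. So the product tends to $e^{-\lambda\Theta_s(u)}$. Let $S_\infty(s)$ have this characteristic function. By (\ref{adm}), it has a bounded density and a finite moment of some positive order, so $\log|S_\infty(s)|$ is integrable.

Now $D_n(s)=E[\log|S(s)/S(0)|^2;\,R_n>0]$. The logarithm is bounded in $L^2$: apply Proposition \ref{phase}(i) conditionally on the $a_m$, and use $|\log(w_m(s)/w_m(0))|\le|s|/2$. The pair $(S(s),S(0))$ is tight. Along any subsequence on which it converges in law, we therefore get
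\[
D_n(s)\to E\log|S_\infty(s)|^2-E\log|S_\infty(0)|^2 .
\]
The right side does not depend on that subsequence. To evaluate it, use
\[
\log|z|^2=\int_0^\infty\big(e^{-v}-e^{-v|z|^2}\big)\frac{dv}v,\qquad
Ee^{-v|S_\infty(s)|^2}=Ee^{-\lambda\Theta_s(\sqrt v|\zeta|)} .
\]
Fubini's theorem gives the value $2\int_0^\infty(e^{-\lambda\Theta_0(u)}-e^{-\lambda\Theta_s(u)})\,du/u$, as stated. If $\Theta=Cu^\alpha$, then $\Theta_s=Cu^\alpha g_{L_\alpha}(\alpha s/2)$, and (\ref{power}) follows. Proposition \ref{sub} is proved.

\subsection{Sufficiency of Regular Variation}

Let $U$ have index $2-\alpha$. If $\alpha>0$, then (\ref{F}) holds, and the limit in (\ref{Lap}) is $v^{\alpha/2}$. By uniqueness of the Laplace transform, every limit $\Theta$ has the form $Cu^\alpha$. So $D_N(s)$ converges to (\ref{power}), whose derivative is the right side of (\ref{lim}).

If $\alpha=0$, the tail of $|a|$ varies slowly. Let $k$ be the index of the largest of $|a_0|,\dots,|a_N|$, with ties broken at random. Then $k$ is uniformly distributed. Darling's theorem \cite{D} says that a sum of independent copies of a nonnegative variable with slowly varying tail is asymptotic in probability to its largest term, so $|a_k|/R_N\to1$ in probability. By exchangeability,
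\[
E\sum_{m\ne k}\frac{w_m^2|a_m|^2}{R_N^2}\le C\,E\Big(1-\frac{|a_k|^2}{R_N^2}\Big)\to0,
\]
while $1/w_k$ is bounded in probability. Proposition \ref{phase}(ii) gives $I_N(s)-I_N(0)-sk/N\to0$ in probability. Hence $D_N(s)\to s/2$, and (\ref{lim}) holds in this case too.

\subsection{Necessity of Regular Variation}

Assume that $EZ_N$ converges on a dense set. By (\ref{DN}), $D_N(s)\to D(s)$ for all $s$, and $D(s)/s$ has a limit $\kappa\in[0,1]$ as $s\to+\infty$. We first exclude a mixture of slowly varying and power behavior.

\begin{prop}\label{dich}
Either $\Lambda$ varies slowly at $0$, or {\rm(\ref{F})} holds.
\end{prop}

{\it Proof.} In this proof $s\ge0$, and the constants do not depend on $s$.

{\it A Laplace transform.} Put $X_m=|a_m|^2$, $\beta_m=b_m^2/b_N^2$, and $p_m=X_me^{sm/N}/\sum_kX_ke^{sk/N}$. Interchanging two of the $X_m$ shows that $Ep_m$ is nondecreasing in $m$. So $Ep_m\le2/N$ for $m\le N/2$, while $\beta_m\asymp1$ for $m>N/2$. Hence, on $\{R_N>0\}$, the variable $|\log\sum p_m\beta_m|$ has expectation at most
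\[
\sum_m(\beta_m+|\log\beta_m|)\,Ep_m\le C .
\]
Together with Proposition \ref{phase}(i), this gives
\[
D_N(s)=E\Big[\log\frac{\sum X_me^{sm/N}}{\sum X_m};\ R_N>0\Big]+O(1).
\]
Replace the points $m/N$ by the order statistics of $N+1$ independent uniform points of $[0,1]$. For fixed $s$ this changes the expectation by $o(1)$, and by exchangeability the ordering may then be dropped. Next take the number of points to be Poisson with mean $n$, and call the resulting expectation $\tilde D_n(s)$. We obtain
\begin{equation}\label{Pois}
\limsup_{n\to\infty}|\tilde D_n(s)-D(s)|\le C ,
\end{equation}
where $n$ is now a real parameter. Put $\Lambda_s(u)=\int_0^1\Lambda(ue^{st})\,dt$. The identity $\log(A/B)=\int_0^\infty(e^{-uB}-e^{-uA})\,du/u$ gives, for $s>0$,
\[
\tilde D_n(s)=\int_0^\infty\big(e^{-n\Lambda(u)}-e^{-n\Lambda_s(u)}\big)\frac{du}u=s\int_0^\infty ne^{-ny}\Delta_s(y)\,dy,
\]
where
\[
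\Delta_s(y)=\frac1s\int_0^\infty1\{\Lambda(u)\le y<\Lambda_s(u)\}\,\frac{du}u .
\]
Since $\Lambda_s(u)\le\Lambda(ue^s)$, we have $0\le\Delta_s\le1$. We claim that, for every $h\in L^1(0,\infty)$,
\begin{equation}\label{star}
\lim_{s\to\infty}\ \limsup_{n\to\infty}\Big|\int_0^\infty h(y)\big(\Delta_s(y/n)-\kappa\big)\,dy\Big|=0 .
\end{equation}
For $h(y)=e^{-\lambda y}$ this is (\ref{Pois}) with $\lambda n$ in place of $n$, divided by $s$. These functions span a dense subspace of $L^1$, and the claim follows.

{\it The value of $\kappa$.} Suppose that $\Lambda$ does not vary slowly. Then $\Lambda(2v_j)\ge(1+c)\Lambda(v_j)$ along some sequence $v_j\to0$. Put $n_j=1/\Lambda(v_j)$ and $\phi_j(x)=n_j\Lambda(v_je^x)$. By concavity, $\phi_j(x)\le\phi_j(x+x')\le e^{x'}\phi_j(x)$ for $x'\ge0$, and $\phi_j(0)=1$. Passing to a subsequence, we may assume that $\phi_j$ converges locally uniformly to a nondecreasing, nonconstant function. Let $y_-<y_+\le\infty$ be its limits at $\mp\infty$, that is, $y_-$ at $-\infty$ and $y_+$ at $+\infty$.

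The substitution $u=v_je^{-sr}$ shows that $\Delta_s(y/n_j)$ is the length of the interval
\[
\Big\{r\in\R:\ \phi_j(-sr)\le y<\int_0^1\phi_j(s(t-r))\,dt\Big\}.
\]
Fix $y\in(y_-,y_+)$, and let first $j\to\infty$ and then $s\to\infty$. In the limit the first inequality holds for $r>0$ and fails for $r<0$. The integral tends to $ry_-+(1-r)y_+$ for $0<r<1$, and to $y_-$ for $r>1$. So the length tends to $(y_+-y)/(y_+-y_-)$ if $y_+<\infty$, and to $1$ if $y_+=\infty$. By (\ref{star}), this limit equals $\kappa$ for almost all $y\in(y_-,y_+)$. Therefore $y_+=\infty$ and $\kappa=1$.

{\it Conclusion.} For $v>0$,
\[
\int_0^{\Lambda(v)}\Delta_s(y)\,dy\le\frac1s\int_0^v\big(\Lambda_s(u)-\Lambda(u)\big)\frac{du}u
\le\frac1s\int_0^1\int_v^{ve^{st}}\Lambda(u)\,\frac{du}u\,dt\le\frac12\Lambda(ve^s).
\]
Apply (\ref{star}) with $\kappa=1$, $h=1_{(0,1)}$ and $n=1/\Lambda(v)$. For a fixed large $s$ and all small $v$, the left side is at least $\frac34\Lambda(v)$. This is (\ref{F}) with $K=e^s$. Proposition \ref{dich} is proved.

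\medskip
{\it End of the proof of Theorem \ref{mean}.} If $\Lambda$ varies slowly, then $U$ varies regularly with index $2$. Otherwise (\ref{F}) holds. Let $\Theta$ be any subsequential limit of $\Psi_N$. By Proposition \ref{sub},
\begin{equation}\label{func}
H_{\Theta_s}(\lambda)-H_{\Theta_0}(\lambda)=\tfrac12D(s)\qquad\text{for all }\lambda>0,\ s\in\R .
\end{equation}
For $s\ge4$ put
\[
\Xi_s(u)=\frac s2\,\Theta_s(ue^{-s/2})=\int_0^{s/2}\Theta\Big(ue^{-x}\big(1-\tfrac{2x}s\big)^{(L-1)/2}\Big)\,dx .
\]
On $x\le s/4$ the last factor in the argument is bounded above and below. The range $x>s/4$ contributes at most $Cse^{-\delta s/4}(u^\delta+u^2)$, because $t^{L-1}$ is integrable at $0$. Hence $\Xi_s$ satisfies (\ref{adm}) uniformly in $s$, and as $s\to\infty$,
\[
\Xi_s(u)\to\Xi(u)=\int_0^u\Theta(v)\,\frac{dv}v,\qquad H_{\Xi_s}(\lambda)\to H_\Xi(\lambda).
\]
Since $H_{\Theta_s}(\lambda s/2)=H_{\Xi_s}(\lambda)+s/2$, equation (\ref{func}) gives
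\[
H_{\Theta_0}(\lambda s/2)-H_{\Theta_0}(s/2)=H_{\Xi_s}(\lambda)-H_{\Xi_s}(1)\to H_\Xi(\lambda)-H_\Xi(1).
\]
The form of the left side shows that the limit is additive as a function of $\log\lambda$. It is also strictly increasing, so it equals $\alpha^{-1}\log\lambda$ for some $\alpha>0$. Differentiating in $\lambda$, we find
\[
\int_0^\infty\Xi(u)\,e^{-\lambda\Xi(u)}\,\frac{du}u=\frac1{\alpha\lambda}.
\]
The function $\Xi$ is an increasing bijection of $(0,\infty)$. By uniqueness of the Laplace transform, it maps the measure $du/u$ to $dy/(\alpha y)$. Hence $\Xi$, and with it $\Theta=u\,\Xi'$, is a multiple of $u^\alpha$. By (\ref{adm}), $\alpha\le2$.

It follows that $D$ is given by (\ref{power}). By (\ref{ident}), $\alpha$ is the same for all limits $\Theta$. Now (\ref{Lap}) and $N\Lambda(u_N^2)=1$ show that $N\Lambda(vu_N^2)\to v^{\alpha/2}$ along the full sequence. As $\Lambda$ is monotone, it varies regularly with index $\alpha/2$. Hence $U$ varies regularly with index $2-\alpha$. Theorem \ref{mean} is proved.

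\appendix
\section{Appendix. Small Values of the Polynomial}

We use Nazarov's form of Tur\'an's lemma \cite{N}. There is an absolute constant $C$ such that, for every trigonometric polynomial $Q=\sum_{j=1}^kv_je^{in_j\theta}$ with distinct integer frequencies and every set $E\subset\T$ of positive measure,
\[
\max_j|v_j|\le\big(C/\mu(E)\big)^{k-1}\sup_E|Q| .
\]
Consequently, if $Q\not\equiv0$ has at most $k$ terms, then
\begin{equation}\label{TN}
\mu\{|Q|\le\eta\max_j|v_j|\}\le C\eta^{1/k},\qquad0<\eta<1 .
\end{equation}

\begin{prop}\label{small}
For every $s$, almost surely $\|\log|F_N|\|_2\le C\log^3N$ for all large $N$.
\end{prop}

{\it Proof.} Write $f=f_N(s,\cdot)$ and $M=\max_{m\le N}|a_m|$. Recall that $N^{-C}\le w_m\le N^C$ and $M\le R_N\le\sqrt{N+1}\,M$. Put $\eta=\exp(-\log^3N)$ and $K=\lceil B\log N\rceil$, where $B$ is a large constant. We claim that, for large $N$,
\begin{equation}\label{sb}
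(\Prob\times\mu)\{M>0,\ |f|\le\eta^2M\}\le N^{-9}.
\end{equation}
Let ${\cal I}=\{m\le N:|a_m|\ge\eta M\}$.

{\it Few large coefficients.} Suppose that $|{\cal I}|\le K$. The terms of $f$ outside ${\cal I}$ add up to at most $N^C\eta M$. The terms in ${\cal I}$ include one with coefficient of modulus at least $N^{-C}M$. By (\ref{TN}),
\[
\mu\{|f|\le\eta^2M\}\le C(N^C\eta)^{1/K}\le e^{-c\log^2N}.
\]

{\it Many large coefficients.} Let $(a_m')$ be an independent copy of $(a_m)$. Put $k=\lceil pK/2\rceil$, and let $d$ be the $k$-th largest of the numbers $|a_m-a_m'|$, $m\le N$. Condition on $(a_m)$, and suppose that $|{\cal I}|>K$. By (\ref{disks}) and the Chernoff bound, $d\ge p\eta M$ with probability at least $1-e^{-pK/8}$. So it remains to estimate the measure of the event $\{d>0,\ |f|\le\eta d/p\}$.

For this we condition differently. Fix all the unordered pairs $\{a_m,a_m'\}$. This determines $d$ and a set of $k$ indices with the largest differences. Fix also the order of each pair outside that set. If $d>0$, there remain $2^k$ equally likely polynomials $f$. The difference of any two of them has at most $k$ terms, and one of its coefficients has modulus at least $N^{-C}d$. By (\ref{TN}), outside a set of $\theta$ of measure at most $C4^k(N^C\eta)^{1/k}$, any two of them differ by more than $2\eta d/p$. For such $\theta$, at most one of them satisfies $|f|\le\eta d/p$.

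Altogether, the left side of (\ref{sb}) is at most
\[
e^{-c\log^2N}+e^{-pK/8}+2^{-k}+C4^k(N^C\eta)^{1/k},
\]
and (\ref{sb}) follows if $B$ is large enough.

By Markov's inequality and the Borel--Cantelli lemma, almost surely the set $E=\{\theta:|f|\le\eta^2M\}$ has measure at most $N^{-6}$ for all large $N$. Outside $E$ we have $|\log|F_N||\le C\log^3N$. Inequality (\ref{TN}) with $N+1$ terms gives $\|\log|F_N|\|_4\le CN$. Hence
\[
\int_E\log^2|F_N|\,d\mu\le\mu(E)^{1/2}\,\|\log|F_N|\|_4^2\le C/N .
\]
Proposition \ref{small} is proved.

\end{document}
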